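\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation for this section}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cart}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\intv}[2]{\mathord{]#1,#2[}}

\title{A Short Proof of the Coordinatisation Theorems\\ for Root Graded Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Wiedemann has shown that a group graded by an irreducible crystallographic root system of rank at least~3 is coordinatised by a ring, a quadratic module, a Jordan module or a conic algebra. We give a short proof of this result, for all types and in all characteristics. The root groups are parametrised by transporting the root group of a dominant root. In the types with more than one root length, the axioms of the coordinatising structures then follow from rank-2 identities and one conjugation in rank~3. No computer calculation is involved.
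\end{abstract}

\section*{Preface}

A group is \emph{graded} by a root system $\Phi$ if it is generated by subgroups $(U_\alpha)_{\alpha\in\Phi}$ which obey commutator relations of Chevalley type and are permuted by so-called Weyl elements (Definition~\ref{def:grading}). The axioms mention no ring. The \emph{coordinatisation problem} asks for an algebraic structure that parametrises the root groups and describes all commutators. Wiedemann \cite{Wie} solved it in rank at least~3.

\subsection*{Main Results}

We prove the four coordinatisation theorems of \cite{Wie}. Let $G$ be a $\Phi$-graded group.
\begin{itemize}
\item If $\Phi$ is of type $A$, $D$ or $E$ and of rank at least~2, then $G$ is coordinatised by a ring. The ring is associative in rank at least~3, and commutative in types $D$ and $E$ (Theorem~\ref{thm:ADE}).
\item If $\Phi=B_n$ with $n\ge3$, then $G$ is coordinatised by a pointed quadratic module over a commutative associative ring (Theorem~\ref{thm:B}).
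\item If $\Phi=C_n$ or $BC_n$ with $n\ge3$, then $G$ is coordinatised by a Jordan module over an alternative ring with nuclear involution. The ring is associative if $n\ge 4$ (Theorem~\ref{thm:BC}).
\item If $\Phi=F_4$, then $G$ is coordinatised by a multiplicative conic alternative algebra (Theorem~\ref{thm:F}).
\end{itemize}
We obtain the same signs as \cite{Wie}, and the coordinates can be adapted to any given Weyl elements for the simple roots. The formula printed in \cite{Wie} for the last of these elements in type $BC_n$ needs a small correction, see Note~\ref{note:corr}.

\subsection*{Known Results about Root Gradings}

The case of division structures belongs to the classification of spherical Moufang buildings \cite{TW}. Shi \cite{Shi} treated the simply-laced types, assuming that the Weyl elements come from a Steinberg group. The general proof in \cite{Wie} rests on a parametrisation theorem, whose compatibility conditions are verified type by type against example groups, and on the blueprint technique, whose computations are carried out in GAP. Voronetsky \cite{Vor} gave a second proof. He obtains the complete list of identities between the commutator maps from the confluence of a rewriting system, and passes through an intermediate six-sorted structure. His paper also treats non-crystallographic gradings of types $B$ and $F_4$ and constructs a group from each coordinatising structure. We do not address these two further questions.

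\subsection*{A Shorter Approach}

Three observations shorten the proof.

Firstly, the square of a Weyl element is usually a product of two other such squares (Lemma~\ref{lem:odd}). This yields the action of all squares on all root groups in one argument for all types.

Secondly, we transport coordinates from a \emph{dominant} root. Its stabiliser is generated by simple reflections, and at most one of the corresponding Weyl elements acts non-trivially on its root group. We take this action as the definition of the extra involution that occurs in the non-simply-laced types. Hence there is no compatibility between different Weyl elements to verify.

Thirdly, in types $B$, $C$ and $BC$ we conjugate one root element by the two sides of one commutator relation (Lemma~\ref{lem:rank3}). Together with the rank-2 identities, the three resulting equations imply all axioms of a Jordan module, including the alternative laws. The only other commutator computation in rank~3 is the familiar identity behind associativity in $A_3$.

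Several ingredients are not new. Lemmas~\ref{lem:action} and~\ref{lem:unique} go back to \cite[(6.1), (6.4)]{TW} and \cite[5.20]{LN}, and Lemma~\ref{lem:rel} is a weak form of the braid relations \cite[(6.9)]{TW}. The statement of the square formula, its combination with the Coxeter presentation, and the comparison of $B_3$ with $C_3$ inside $F_4$ are due to \cite{Wie}. Lifting the Weyl group in this way originates with Tits \cite{Tits}; see \cite[Section~5]{All} for root stabilisers in the lifted group. The joint treatment of $B_n$ and $BC_n$ with indices $\pm i$ is standard for unitary groups and is also used in \cite{Vor}. The arguments of Section~\ref{sec:ADE} are essentially those of \cite{Shi}. All of these are proved below. We quote only elementary facts on root systems and Chevalley groups.

\subsection*{Organisation of the Paper}

Sections~\ref{sec:weyl} and~\ref{sec:param} concern all types at once. Sections~\ref{sec:ADE}, \ref{sec:BC} and~\ref{sec:F} treat the simply-laced types, the types $B$, $C$, $BC$, and the type $F_4$. Rings are unital, but not assumed to be associative or commutative.

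\section{Root Graded Groups and Weyl Elements}\label{sec:weyl}

In this section we determine how Weyl elements and their squares act on the root groups.

\begin{notation}
Throughout the paper, $\Phi$ is an irreducible crystallographic root system, possibly non-reduced, which has rank at least~3 or is of type $A_2$. Its Weyl group is $W$ and its reflections are $s_\alpha$. A root $\alpha$ is \emph{ultrashort} if $2\alpha\in\Phi$. We write $\Phi^\circ$ for the set of all other roots, so that $\Phi^\circ=\Phi$ except that $BC_n^\circ=C_n$. We fix a base $\Delta$ of $\Phi^\circ$. For non-proportional roots we put $\intv\alpha\beta=\Phi\cap\{i\alpha+j\beta\mid i,j\in\mathbb Z_{>0}\}$. In groups, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.
\end{notation}

\begin{definition}[Root graded group]\label{def:grading}
Let $G$ be generated by non-trivial subgroups $(U_\alpha)_{\alpha\in\Phi}$, and put $U_S=\gen{U_\alpha\mid\alpha\in S}$ for $S\subseteq\Phi$. An \emph{$\alpha$-Weyl element} is a product $w=abc$ with $a,c\in U_{-\alpha}$ and $b\in U_\alpha$ such that $U_\beta^w=U_{s_\alpha\beta}$ for all roots $\beta$. We call $b$ the \emph{middle term} of this factorisation. The group $G$ is (crystallographically) \emph{$\Phi$-graded} if the following hold.
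\begin{enumerate}
\item[(i)] $[U_\alpha,U_\beta]\le U_{\intv\alpha\beta}$ for all non-proportional roots $\alpha,\beta$.
\item[(ii)] If $\alpha$ is ultrashort, then $[U_\alpha,U_\alpha]\le U_{2\alpha}\le U_\alpha$ and $[U_\alpha,U_{2\alpha}]=1$.
\item[(iii)] There is an $\alpha$-Weyl element for every root $\alpha$.
\item[(iv)] $U_\Pi\cap U_\alpha=1$ for every positive system $\Pi$ and every root $\alpha\notin\Pi$.
\end{enumerate}
\end{definition}

From now on $G$ is $\Phi$-graded, and we fix a $\delta$-Weyl element $w_\delta=a_\delta b_\delta c_\delta$ for each $\delta\in\Delta$.

If $w=abc$ is an $\alpha$-Weyl element, then so is $w^{-1}=c^{-1}b^{-1}a^{-1}$, and $w=c^{w^{-1}}ab$ is also a $(-\alpha)$-Weyl element. Conjugation by a $\beta$-Weyl element turns $w$ into an $s_\beta\alpha$-Weyl element.

\begin{remark}[Pairs of roots]\label{rem:pairs}
Let $\alpha,\beta$ be non-proportional. Type $G_2$ does not occur, so the following facts can be read off from $A_2$, $B_2$ and $BC_2$.

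If $\alpha,\beta$ form an acute angle, then $\intv\alpha\beta$ is empty. If they are orthogonal, then either $\intv\alpha{\pm\beta}$ are empty and we call $\alpha,\beta$ \emph{strongly orthogonal}, or they have equal length and $\alpha+\beta$ is a root. If they form an obtuse angle, then $[U_\beta,U_\alpha]\le U_{s_\beta\alpha}U_{s_\alpha\beta}$. In type $A_2$ we have $s_\beta\alpha=s_\alpha\beta=\alpha+\beta$. Otherwise $\beta$, $s_\beta\alpha$, $s_\alpha\beta$, $\alpha$ follow each other at angles of $45^\circ$.

By (iv), $U_\alpha\cap U_S=1$ whenever $S$ lies in an open half-space and $\alpha$ lies outside the convex cone spanned by $S$. In particular, commuting root groups with linearly independent roots generate their direct product. We use this to compare components.
\end{remark}

\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item[(a)] If $[U_\alpha,U_\beta]$ centralises $U_\alpha$ and $U_\beta$, then the commutator map on $U_\alpha\times U_\beta$ is a homomorphism in each variable.
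\item[(b)] Let $\alpha,\beta,\gamma$ be the consecutive simple roots of a parabolic subsystem of type $A_3$. Then $[[x,y],z]=[x,[y,z]]$ for all $x\in U_\alpha$, $y\in U_\beta$ and $z\in U_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $[xx',y]=[x,y]^{x'}[x',y]$ and $[x,yy']=[x,y'][x,y]^{y'}$. In (b), $x$ commutes with $z$, and $[x,y]$ commutes with $U_{\beta+\gamma}$ and $U_{\alpha+\beta+\gamma}$. Thus
\[ [x,y]\,[[x,y],z]=[x,y]^z=[x,y[y,z]]=[x,y]\,[x,[y,z]].\qedhere \]
\end{proof}

\begin{lemma}\label{lem:action}
Let $\alpha,\beta$ be non-proportional roots at an obtuse angle, let $w=abc$ be an $\alpha$-Weyl element and let $x\in U_\beta$. Then $x^b=(x^w)^{c^{-1}}$, and $x^w$ is the component of $[x,b]$ in $U_{s_\alpha\beta}$.
\end{lemma}
\begin{proof}
The first claim holds because $x^a=x$. Put $y=x^w$, and let $z$ be the component in question. Let $H=U_\beta$ if $\alpha,\beta$ span $A_2$, and $H=\gen{U_\beta,U_{s_\beta\alpha}}$ otherwise. Then $x^b=x[x,b]\in Hz$. Since $\intv{-\alpha}{s_\alpha\beta}$ is the image of $\intv\alpha\beta$ under $s_\alpha$, we also have $y^{c^{-1}}=[c^{-1},y^{-1}]y\in Hy$. Hence $zy^{-1}\in H\cap U_{s_\alpha\beta}=1$.
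\end{proof}

\begin{lemma}\label{lem:unique}
If $abc$ and $a'bc'$ are $\alpha$-Weyl elements, then $a=a'$ and $c=c'$.
\end{lemma}
\begin{proof}
Choose $\beta$ as in Lemma~\ref{lem:action} and put $\varepsilon=s_\alpha\beta$. By that lemma, $d=c^{-1}c'$ centralises $U_\varepsilon$. It also centralises $U_{-\varepsilon}$, because $-\alpha$ and $-\varepsilon$ form an acute angle. So $d$ commutes with an $\varepsilon$-Weyl element, and $d\in U_{-\alpha}\cap U_{-s_\varepsilon\alpha}=1$. The same argument for the inverses gives $a=a'$.
\end{proof}

\begin{remark}[Type $C$]\label{rem:C}
Let $\Phi=C_n$. By Lemma~\ref{lem:action}, $U_{2e_1}$ lies in $\gen{U_{2e_2},U_{e_1-e_2},U_{e_1+e_2}}$, which centralises it. So the long root groups are abelian, and putting $U_{\pm e_i}=U_{\pm2e_i}$ defines a $BC_n$-grading of $G$. From now on we regard $C_n$-gradings as $BC_n$-gradings and assume that $\Phi\ne C_n$.
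\end{remark}

\begin{lemma}\label{lem:odd}
Let $\alpha,\varepsilon\in\Phi^\circ$ with $\cart\alpha\varepsilon=\pm1$, and let $h$ be the square of an $\varepsilon$-Weyl element.
\begin{enumerate}
\item[(a)] The element $h$ inverts every element of $U_\alpha$. In particular, $U_\alpha$ is abelian.
\item[(b)] Every $\alpha$-Weyl element $w=abc$ satisfies $a=c=b^w$ and $w^2=h^{-1}h^w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h=v^2$, where $v$ has middle term $d\in U_\varepsilon$. Conjugating by $v$ if necessary, we may assume that $\cart\alpha\varepsilon=-1$. Let $x\in U_\alpha$. As $\varepsilon$ is at least as long as $\alpha$, the element $d$ commutes with $[x,d]$, so $[x,d^{-1}]=[x,d]^{-1}$. By Lemma~\ref{lem:action}, $x^{v^{-1}}=(x^v)^{-1}$. Hence $x^h=x^{-1}$.

(b) By (a), $w^h=a^{-1}b^{-1}c^{-1}$. This is an $\alpha$-Weyl element with the same middle term as $w^{-1}=c^{-1}b^{-1}a^{-1}$. So $a=c$ and $w^h=w^{-1}$ by Lemma~\ref{lem:unique}, and the second equation says that $w^2=h^{-1}h^w$. Applied to the $(-\alpha)$-Weyl element $c^{w^{-1}}ab$, the first equation gives $c=b^w$.
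\end{proof}

\begin{proposition}[Square formula]\label{prop:square}
For each indivisible root $\beta$ there is an automorphism $\iota_\beta$ of $U_\beta$ with $\iota_\beta^2=1$ and with the following property: for every $\alpha\in\Phi^\circ$, the square of every $\alpha$-Weyl element $w$ acts on $U_\beta$ as $\iota_\beta^{\cart\beta\alpha}$. The maps $\iota_\beta$ commute with conjugation by Weyl elements, and $\iota_\beta$ is the inversion unless $\beta$ is ultrashort.
\end{proposition}
\begin{proof}
If $\alpha,\beta$ are strongly orthogonal, then $w$ centralises $U_\beta$. We exclude this case.

Let $\beta$ not be ultrashort. There is $\varepsilon\in\Phi^\circ$ with $\cart\beta\varepsilon=\pm1$, because $\beta$ lies in a subsystem of type $A_2$ or is short in $B_n$. So inversion is an automorphism of $U_\beta$. The case $\cart\beta\alpha=\pm1$ is Lemma~\ref{lem:odd}(a). In the two remaining cases we write $w^2=h^{-1}h^w$ for a suitable $\varepsilon$. Note that $h^w$ is the square of an $s_\alpha\varepsilon$-Weyl element.
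\begin{itemize}
\item Suppose that $s_\alpha\beta=\pm\beta$. If $\alpha=\pm\beta$, take $\varepsilon$ as above. If $\alpha\perp\beta$, take $\varepsilon=\alpha+\beta$. Then both $h$ and $h^w$ invert $U_\beta$, so $w^2$ centralises it.
\item Suppose that $\cart\beta\alpha=\pm2$ and $\alpha\ne\pm\beta$. Take $\varepsilon=\beta$. Then $h$ centralises $U_\beta$ by the previous case, and so does $h^w$ because $s_\alpha\beta$ is strongly orthogonal to $\beta$.
\end{itemize}

Now let $\beta=\pm e_i$ be ultrashort, so that $\alpha$ is $\pm e_i\pm e_j$ or $\pm2e_i$. Let $\alpha=\pm e_i\pm e_j$ and $\varepsilon=2e_i$. Then $s_\alpha\varepsilon=\pm2e_j$ is strongly orthogonal to $\beta$, so $w^2$ acts on $U_\beta$ as $h^{-1}$. This holds for all choices of $\alpha$, $w$ and $h$. Hence all these squares induce the same automorphism $\iota_\beta$. It is its own inverse because $w^{-1}$ is an $\alpha$-Weyl element too. It commutes with conjugation by Weyl elements because it depends on no choice.
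\end{proof}

Let $F$ be the free group on $\Delta$. For distinct $\delta,\varepsilon\in\Delta$ with $\delta$ at least as long as $\varepsilon$, we consider the relation
\begin{equation}\label{eq:rel}
[\delta,\varepsilon]=1,\qquad \varepsilon^\delta=\delta^{\varepsilon^{-1}}\qquad\text{or}\qquad[\delta,\delta^\varepsilon]=1,
\end{equation}
according as $s_\delta s_\varepsilon$ has order $2$, $3$ or $4$. Together with the relations $\delta^2=1$, these form the Coxeter presentation of $W$ \cite[Theorem~1.9]{Hum}.

\begin{lemma}\label{lem:rel}
The elements $(w_\delta)_{\delta\in\Delta}$ satisfy the relations \eqref{eq:rel}.
\end{lemma}
\begin{proof}
The first and the third relation compare Weyl elements of strongly orthogonal roots. The two sides of the second are $(\delta+\varepsilon)$-Weyl elements. By Lemma~\ref{lem:action}, their middle terms are $[b_\varepsilon,b_\delta]$ and $[b_\delta,b_\varepsilon^{-1}]$. These are equal by Lemma~\ref{lem:comm}(a), so Lemma~\ref{lem:unique} applies.
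\end{proof}

\section{The Parametrisation Theorem}\label{sec:param}

Different products of Weyl elements identify two root groups in slightly different ways. We therefore index coordinates by a finite cover of the set of roots, whose elements we call frames.

\begin{notation}
The group $F$ acts from the right on $\Phi$ through $W$, and on the root groups through $\delta\mapsto w_\delta$. We write $x^g$ for the second action. Let $O$ be a $W$-orbit of indivisible roots, let $\omega$ be the dominant root in $O$, and put $\Delta_\omega=\Delta\cap\omega^\perp$. The stabiliser of $\omega$ in $W$ is generated by the reflections $s_\delta$ with $\delta\in\Delta_\omega$ \cite[Theorem~1.12]{Hum}.
\end{notation}

\begin{definition}[Frame system]\label{def:frames}
A \emph{frame system over $O$} is a right $F$-set $X$ with an equivariant map $X\to O$ and an action of an abelian group $A$ which commutes with $F$ and is simply transitive on each fibre. We require the following.
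\begin{enumerate}
\item[(F1)] The relations \eqref{eq:rel} hold on $X$.
\item[(F2)] There is $\iota\in A$ of order $2$ such that $\delta^2$ acts on the fibre over $\beta$ as $\iota^{\cart\beta\delta}$, for all $\delta\in\Delta$ and $\beta\in O$.
\item[(F3)] Either $A=\gen\iota$, or $A=\gen\iota\times\gen\kappa$ where a distinguished root $\delta_0\in\Delta_\omega$ acts on the fibre over $\omega$ as $\kappa\ne1$. Every other root in $\Delta_\omega$ is strongly orthogonal to $\omega$ and acts trivially on this fibre.
\end{enumerate}
\end{definition}

\begin{theorem}[Parametrisation theorem]\label{thm:param}
Let $X$ be a frame system over $O$. Then there are a group $M$, an action of $A$ on $M$ by automorphisms, and isomorphisms $t_\xi\colon M\to U_\beta$ for all frames $\xi$ over all $\beta\in O$, such that
\[ t_\xi(m)^g=t_{\xi g}(m),\qquad t_{a\xi}(m)=t_\xi(am),\qquad t_\xi(\iota m)=\iota_\beta(t_\xi(m)) \]
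for all $g\in F$, $a\in A$ and $m\in M$.
\end{theorem}
\begin{proof}
Put $M=U_\omega$. Let $\iota$ act on $M$ as $\iota_\omega$, and let $\kappa$, if present, act as conjugation by $w_{\delta_0}$. These maps commute and have order at most~$2$ by Proposition~\ref{prop:square}, so $A$ acts on $M$.

The stabiliser $F_\omega$ of $\omega$ acts on the fibre over $\omega$ through a homomorphism $\chi\colon F_\omega\to A$. We claim that $m^g=\chi(g)m$ for all $g\in F_\omega$ and $m\in M$. The group $F_\omega$ is generated by the conjugates of the relators \eqref{eq:rel}, the conjugates of the squares $\delta^2$, and $\Delta_\omega$. For the first kind of generator the claim follows from (F1) and Lemma~\ref{lem:rel}. For the second it follows from (F2) and Proposition~\ref{prop:square}. For the third it follows from (F3) and the definition of the action of $\kappa$.

Fix a frame $\xi_0$ over $\omega$. Every frame has the form $a\xi_0g$, and we put $t_{a\xi_0g}(m)=(am)^g$. By the claim this is well defined, and the three formulas follow.
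\end{proof}

\begin{example}[Chevalley groups]\label{ex:chev}
Let $\Phi$ be reduced, and let $G^0$ be a Chevalley group over $\mathbb C$ with root isomorphisms $x_\alpha$, built from a Chevalley basis with structure constants $c_{\alpha,\gamma}$. We use the following standard facts \cite[Chapter~3]{Ste}. The group $G^0$ is $\Phi$-graded. The elements $x_{-\delta}(-1)x_\delta(1)x_{-\delta}(-1)$ are Weyl elements and permute the set $X^0=\{x_\alpha(\pm1)\mid\alpha\in\Phi\}$. If $\alpha,\gamma$ is a base of a parabolic subsystem of type $A_2$, then $[x_\alpha(1),x_\gamma(1)]=x_{\alpha+\gamma}(c_{\alpha,\gamma})$ and $c_{\alpha,\gamma}=\pm1$.

Let $F$ act on $X^0$ through these Weyl elements, and let $\iota$ be the inversion. Then (F1) and (F2) hold by Section~\ref{sec:weyl}, applied to $G^0$. A root that is orthogonal to a long root is strongly orthogonal to it. So the part of $X^0$ over the long roots is a frame system with $A=\gen\iota$.
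\end{example}

\section{Root Gradings of Simply-laced Type}\label{sec:ADE}

\begin{notation}
The root system $\Phi$ is of type $A$, $D$ or $E$, and $(c_{\alpha,\gamma})$ are the structure constants of any Chevalley basis. We fix roots $\alpha_0,\gamma_0$ at an angle of $120^\circ$. A pair of roots is \emph{positive} if it is $W$-conjugate to $(\alpha_0,\gamma_0)$.
\end{notation}

\begin{theorem}[Coordinatisation theorem for $A_n$, $D_n$, $E_n$]\label{thm:ADE}
There are a ring $R$ and isomorphisms $\theta_\alpha\colon(R,+)\to U_\alpha$ such that
\[ [\theta_\alpha(r),\theta_\gamma(s)]=\theta_{\alpha+\gamma}(c_{\alpha,\gamma}rs),\qquad w_\delta=\theta_{-\delta}(-1)\,\theta_\delta(1)\,\theta_{-\delta}(-1) \]
for all positive pairs $(\alpha,\gamma)$, all $r,s\in R$ and all $\delta\in\Delta$. The ring is associative if $\Phi$ has rank at least~$3$, and it is commutative in types $D$ and $E$.
\end{theorem}
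\begin{proof}
Apply Theorem~\ref{thm:param} to $X^0$. Call the resulting abelian group $R$ and put $\theta_\alpha=t_{x_\alpha(1)}$. If $\xi,\zeta$ are frames over a positive pair, then their commutator $[\xi,\zeta]$ in $G^0$ is again a frame. Define a product on $R$ by
\begin{equation}\label{eq:ADE}
[t_\xi(r),t_\zeta(s)]=t_{[\xi,\zeta]}(rs)
\end{equation}
for one such pair of frames. The product is bi-additive by Lemma~\ref{lem:comm}(a), so \eqref{eq:ADE} remains true if $\xi$ or $\zeta$ is inverted. Applying $F$, we see that it holds over all positive pairs. This is the required commutator formula.

Let $\delta\in\Delta$ and $\xi=x_\delta(1)$, and write $b_\delta=t_\xi(e)$. For a frame $\zeta$ over a root $\gamma$ at $120^\circ$ to $\delta$, Lemma~\ref{lem:action} in $G$ and in $G^0$ gives
\[ [t_\zeta(r),t_\xi(e)]=t_\zeta(r)^{w_\delta}=t_{[\zeta,\xi]}(r). \]
As $W$ is transitive on $\Phi$, we can choose $\gamma$ with $(\gamma,\delta)$ positive, and also with $(\delta,\gamma)$ positive. This gives $re=r$ and $er=r$. So $e=1$ for every $\delta$. Lemma~\ref{lem:odd}(b) in both groups now gives $a_\delta=c_\delta=t_{\xi\delta}(1)=\theta_{-\delta}(-1)$.

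We may regard $(\alpha_0,\gamma_0)$ as an oriented edge of the Dynkin diagram for some base. In rank at least~3 it lies in a subdiagram of type $A_3$. For a suitable labelling of that subsystem, all pairs $(e_i-e_j,e_j-e_k)$ are positive. Lemma~\ref{lem:comm}(b) in both groups then shows that $R$ is associative.

Consecutive oriented edges $(\alpha,\beta)$ and $(\beta,\gamma)$ are $W$-conjugate, as one sees in $A_3$. If a node $\beta$ has three neighbours $\alpha,\gamma,\gamma'$, then $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma',\beta)$ and $(\beta,\alpha)$ are therefore conjugate. Hence $(\gamma_0,\alpha_0)$ is positive in types $D$ and $E$. Comparing \eqref{eq:ADE} for $(\xi,\zeta)$ and $(\zeta,\xi)$ gives $rs=sr$.
\end{proof}

\section{Root Gradings of Types $B$, $C$ and $BC$}\label{sec:BC}

We treat these types together. They differ by a sign $\lambda$ and by the vanishing of one commutator map.

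\begin{notation}
Let $n\ge3$. We put $\lambda=1$ if $\Phi=B_n$ and $\lambda=-1$ if $\Phi=BC_n$. The simple roots are $\delta_i=e_i-e_{i+1}$ for $i<n$, and $\delta_n=e_n$ or $\delta_n=2e_n$, respectively. We write $w_i$ for $w_{\delta_i}$.

The letters $p,q,r$ denote elements of the set of $4n$ \emph{symbols} $\pm v_i$, $\pm v_{-i}$ with $1\le i\le n$. The \emph{weight} of a symbol is given by $|{\pm v_i}|=e_i$ and $|{\pm v_{-i}}|=-e_i$. We put $(\pm v_i)^*=\pm v_{-i}$ and $(\pm v_{-i})^*=\pm\lambda v_i$, so that $p^{**}=\lambda p$. Symbols denoted by different letters in one formula always have linearly independent weights.
\end{notation}

\subsection{Jordan Modules and Standard Signs}

A ring is \emph{alternative} if the associator $(a,b,c)=(ab)c-a(bc)$ vanishes for $a=b$ and for $b=c$. The associator is then alternating. The \emph{nucleus} consists of the elements that make it vanish in every position. An involution $a\mapsto\bar a$, that is, an anti-automorphism of order at most~2, is \emph{nuclear} if all $\bar aa$ lie in the nucleus.

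\begin{definition}[Jordan module, {\cite[8.6.1]{Wie}}]
Let $R$ be an alternative ring with nuclear involution. A \emph{Jordan module} over $R$ is a group $(J,+)$, not necessarily abelian, with a map $J\times R\to J$, $(u,a)\mapsto u\cdot a$, an additive map $T\colon R\to J$, a map $\pi\colon J\to R$ and a bi-additive map $\psi\colon J\times J\to R$. The values of $\pi$ and $\psi$ lie in the nucleus, and the following hold.
\begin{enumerate}
\item[(J1)] $(u+v)\cdot a=u\cdot a+v\cdot a$, \ $u\cdot1=u$, \ $(u\cdot a)\cdot b=u\cdot(ab)$.
\item[(J2)] $u\cdot(a+b)=u\cdot a+u\cdot b+T(\bar b\pi(u)a)$.
\item[(J3)] $\pi(u+v)=\pi(u)+\pi(v)+\psi(u,v)$, \ $\pi(u\cdot a)=\bar a\pi(u)a$.
\item[(J4)] $\psi(u\cdot a,v\cdot b)=\bar a\psi(u,v)b$, \ $\ol{\psi(u,v)}=-\psi(v,u)$.
\item[(J5)] $T((ab)c)=T(a(bc))$, \ $T(\bar a)=T(a)$, \ $T(a)\cdot b=T(\bar bab)$, \ $\psi(T(a),u)=0$.
\item[(J6)] $\pi(T(a))=a+\bar a$, \ $\ol{\pi(u)}=\pi(u)-\psi(u,u)$, \ $u+v=v+u+T(\psi(u,v))$.
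\item[(J7)] There is $u_0\in J$ with $\pi(u_0)=1$ and $\psi(u_0,J)=0$.
\end{enumerate}
It is \emph{of type $C$} if $\psi=0$.
\end{definition}

In type $B$ we use the same letters for a module $J$ over a commutative associative ring $R$ with a quadratic form $\pi$. Then $\psi$ is the linearisation of $\pi$, $T=0$ and $\bar a=a$.

\begin{definition}[Standard signs]\label{def:std}
A \emph{coordinatisation with standard signs} consists of isomorphisms $t_{pq}\colon R\to U_{|p|-|q|}$ and $t_p\colon J\to U_{-|p|}$ such that
\begin{gather}
t_{pq}(a)=t_{-p,q}(-a)=t_{p,-q}(-a)=t_{q^*p^*}(-\bar a),\label{eq:sym}\\
t_{-p}(u)=t_p(u\cdot(-1)),\label{eq:neg}\\
[t_{pq}(a),t_{qr}(b)]=t_{pr}(ab),\tag{C1}\\
[t_p(u),t_{pq}(a)]=t_q(u\cdot a)\,t_{q^*p}(-\bar a\pi(u)),\tag{C2}\\
[t_p(u),t_q(v)]=t_{q^*p}(\psi(v,u)),\tag{C3}\\
[t_{qp}(b),t_{p^*q}(a)]=t_p(T(ab)).\tag{C4}
\end{gather}
\end{definition}

\begin{note}
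For one isomorphism per root, put $\theta_{e_i}=t_{-v_{-i}}$, $\theta_{-e_i}=t_{v_i}$ and $\theta_{e_i-e_j}=t_{v_iv_j}$, and for $i<j$ put $\theta_{e_i+e_j}=t_{v_iv_{-j}}$ and $\theta_{-e_i-e_j}=t_{v_{-j}v_i}$. Under this substitution, (C1)--(C4) become the lists of standard commutator relations in \cite[Sections~7.7 and~9.6]{Wie}. For example, let $i<j$, $p=-v_{-j}$ and $q=-v_{-i}$. Then $\theta_{e_i-e_j}(a)=t_{pq}(-\bar a)$, and (C2) reads
\[ [\theta_{e_j}(u),\theta_{e_i-e_j}(a)]=\theta_{e_i}(u\cdot(-\bar a))\,\theta_{e_i+e_j}(-\lambda^2\lambda' a\pi(u)),\quad\text{where }\lambda'=-\lambda. \]
Thus the last argument is $a\pi(u)$ in type $B$ and $-a\pi(u)$ in type $BC$.
\end{note}

\subsection{The Parametrisation}

\begin{construction}[of the frames]\label{con:frames}
Let $F$ act on the symbols, commuting with $p\mapsto-p$, by
\[ \delta_i\colon\ v_{\pm i}\mapsto v_{\pm(i+1)}\mapsto-v_{\pm i}\quad(i<n),\qquad \delta_n\colon\ v_n\mapsto-\lambda v_{-n},\quad v_{-n}\mapsto-v_n, \]
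all other symbols being fixed. This action commutes with $*$. A check on at most three indices shows that it satisfies \eqref{eq:rel}. Further, $\delta^2$ multiplies $p$ by $(-1)^{\cart{|p|}{\delta}}$.

The frames over the roots $\pm e_i\pm e_j$ are the pairs $(p,q)$, where $(p,q)$ is identified with $(-p,-q)$ and lies over $|p|-|q|$. Put $\iota(p,q)=(-p,q)$ and $\sigma(p,q)=(-q^*,p^*)$. The frame $(v_1,v_{-2})$ lies over $\omega=e_1+e_2$ and is fixed by $\delta_3,\dots,\delta_n$. The root $\delta_0=\delta_1$ acts on it as $\sigma$ if $\lambda=1$, and as $\iota\sigma$ if $\lambda=-1$. So Theorem~\ref{thm:param} gives an abelian group $R$ and isomorphisms $t_{pq}$. They satisfy \eqref{eq:sym} with $\bar a=\sigma a$. In type $B$ the element $w_1$ centralises $U_\omega$, so $\bar a=a$.

In type $BC$, the frames over the roots $\pm e_i$ are the symbols, where $p$ lies over $-|p|$, $\iota p=-p$ and $A=\gen\iota$. In type $B$ they are the pairs $(p,\pm1)$, where $\delta_n$ changes the second entry and the other simple roots do not. Here $\delta_0=\delta_n$, and we abbreviate $(p,1)$ to $p$. In both cases Theorem~\ref{thm:param} gives a group $J$ and isomorphisms $t_p$. They satisfy $t_p(u)^g=t_{pg}(u)$ for all $g$ in the group $F^+$ of words with an even number of letters $\delta_n^{\pm1}$.
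\end{construction}

\begin{construction}[of the commutation maps]
The squares $\delta_i^2$ with $i<n$ generate all sign changes on an even number of indices. As $n\ge3$, it follows that $F^+$ is transitive on the pairs of symbols $(p,q)$, and that $F$ is transitive on the triples $(p,q,r)$ up to a common sign. Hence there are maps $ab$, $u\cdot a$, $\rho$, $\psi$ and $\tau$, independent of the symbols, such that (C1), (C3) and
\begin{gather}
t_p(u)^{t_{pq}(a)}=t_p(u)\,t_q(u\cdot a)\,t_{q^*p}(-\rho(u,a)),\label{eq:E}\\
[t_{qp}(b),t_{p^*q}(a)]=t_p(\tau(a,b))\label{eq:tau}
\end{gather}
hold. We put $\pi(u)=\rho(u,1)$ and $T(a)=\tau(a,1)$ once the identity element has been found.

Let $Z=0$ in type $B$ and $Z=t_p^{-1}(U_{-2|p|})$ in type $BC$. The grading axioms show that $Z$ contains the values of $\tau$, that $Z$ is central in $J$, and that $\psi(Z,J)=\psi(J,Z)=0$. We define $u_0\in J$ by $b_{\delta_n}=t_{-v_{-n}}(u_0)$. In type $BC$ we have $u_0\in Z$.
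\end{construction}

\subsection{Rank-2 and Rank-3 Computations}

\begin{lemma}[Rank-2 identities]\label{lem:rank2}
\begin{enumerate}
\item[(a)] The product on $R$ and the maps $\psi$, $\tau$ are bi-additive. Further, $\ol{ab}=\bar b\bar a$ and $\psi(v,u)=\lambda\ol{\psi(u,v)}$.
\item[(b)] $(u+v)\cdot a=u\cdot a+v\cdot a$ and $\rho(u+v,a)=\rho(u,a)+\rho(v,a)+\psi(u\cdot a,v)$.
\item[(c)] $u\cdot(a+b)=u\cdot a+u\cdot b+\tau(\rho(u,b),a)$.
\item[(d)] $R$ has an identity element, and $b_{\delta_i}=t_{v_iv_{i+1}}(1)$ for all $i<n$. Further, $u\cdot1=u$, $\rho(u_0,a)=\bar a$, and \eqref{eq:neg} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Bi-additivity holds by Lemma~\ref{lem:comm}(a). By \eqref{eq:sym}, (C1) says that $[t_{q^*p^*}(-\bar a),t_{r^*q^*}(-\bar b)]=t_{r^*p^*}(-\ol{ab})$. The left side is $t_{r^*p^*}(-\bar b\bar a)$. For the last identity, interchange the two entries in (C3) and use $t_{p^*q}(a)=t_{q^*p}(-\lambda\bar a)$.

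(b) Conjugate $t_p(u+v)=t_p(u)t_p(v)$ by $t_{pq}(a)$. Reorder the result using $[t_q(u\cdot a),t_p(v)]=t_{q^*p}(-\psi(u\cdot a,v))$, and compare components.

(c) Conjugate $t_p(u)$ first by $t_{pq}(b)$ and then by $t_{pq}(a)$. By \eqref{eq:tau}, the second step contributes the additional factor $[t_{q^*p}(-\rho(u,b)),t_{pq}(a)]=t_q(\tau(\rho(u,b),a))$. Compare the components in $U_{-|q|}$.

(d) Write $b_{\delta_i}=t_{v_iv_{i+1}}(e)$. We compute the action of $w_i$ on $t_{rv_i}(a)$, $t_{v_{i+1}r}(a)$ and $t_{v_i}(u)$ both from Construction~\ref{con:frames} and from Lemma~\ref{lem:action}. This gives $a=ae$, $a=ea$ and $u=u\cdot e$. Similarly, for $p=-v_{-n}$ we find
\[ t_{q^*p}(\bar a)=t_{v_nq}(a)=t_{pq}(a)^{w_n}=t_{q^*p}(\rho(u_0,a)). \]
Finally, $t_{pq}(-1)=t_{p,-q}(1)$ and \eqref{eq:E} give $t_q(u\cdot(-1))=t_{-q}(u)$.
\end{proof}

The next computation takes the place of the blueprint technique.

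\begin{lemma}[Rank-3 identities]\label{lem:rank3}
For all $u\in J$ and $a,b\in R$ we have
\[ (u\cdot a)\cdot b=u\cdot(ab),\qquad\rho(u,ab)=\bar b\,\rho(u,a),\qquad\rho(u\cdot a,b)=\rho(u,ab)\,a. \]
\end{lemma}
\begin{proof}
Put $x=t_p(u)$, $y=t_{pq}(a)$, $z=t_{qr}(b)=t_{r^*q^*}(-\bar b)$ and $d=[y,z]=t_{pr}(ab)$. Then $yz=zdy$, and $z$ commutes with $x$. Hence $x^{yz}=x^{dy}$. By \eqref{eq:E} and (C1),
\begin{align*}
x^{yz}&=t_p(u)\,t_q(u\cdot a)\,t_r((u\cdot a)\cdot b)\,t_{r^*q}(-\rho(u\cdot a,b))\,t_{q^*p}(-\rho(u,a))\,t_{r^*p}(-\bar b\rho(u,a)),\\
x^{dy}&=t_p(u)\,t_q(u\cdot a)\,t_{q^*p}(-\rho(u,a))\,t_r(u\cdot(ab))\,t_{r^*p}(-\rho(u,ab))\,t_{r^*q}(-\rho(u,ab)a).
\end{align*}
In each line the last four factors commute. Cancel the three common factors and compare the other three, whose roots are linearly independent.
\end{proof}

\subsection{The Coordinatisation}

The axioms of the coordinatising structures now follow by algebra from the last two lemmas.

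\begin{proposition}\label{prop:ring}
The ring $R$ is alternative and its involution is nuclear. The values of $\pi$ and $\psi$ lie in the nucleus, and $\pi(u_0)=1$. The identities \textup{(J1)}, \textup{(J3)}, \textup{(C2)} and the first identity in \textup{(J4)} hold.
\end{proposition}
\begin{proof}
The second identity of Lemma~\ref{lem:rank3} with $a=1$ gives $\rho(u,b)=\bar b\pi(u)$, and hence (C2). The last two identities of that lemma now read
\begin{equation}\label{eq:key}
(\bar b\bar a)\pi(u)=\bar b(\bar a\pi(u)),\qquad\bar b\,\pi(u\cdot a)=((\bar b\bar a)\pi(u))a.
\end{equation}
By the first, the values of $\pi$ lie in the additive group $K=\{x\in R\mid(R,R,x)=0\}$. By the second, $\pi(u\cdot a)=(\bar a\pi(u))a$. Lemma~\ref{lem:rank2}(d) gives $\pi(u_0)=1$. So $K$ contains $\pi(u_0\cdot a)=\bar aa$ for all $a$, and replacing $a$ by $a+1$ shows that it contains $a+\bar a$.

For $u=u_0$, the second equation in \eqref{eq:key} says that $(c,\bar a,a)=0$ for all $a,c$. Therefore
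\[ (c,a,a)=(c,a,a+\bar a)-(c,a,\bar a)=0. \]
Applying the involution gives $(a,a,c)=0$. So $R$ is alternative and $K$ is its nucleus.

Lemma~\ref{lem:rank2}(b) with $a=1$ completes (J3) and shows that $\psi$ takes values in $K$. For general $a$ it now gives $\psi(u\cdot a,v)=\bar a\psi(u,v)$. Then $\psi(u,v\cdot b)=\psi(u,v)b$ by Lemma~\ref{lem:rank2}(a). The identities (J1) are contained in the two lemmas.
\end{proof}

\begin{proposition}\label{prop:B}
In type $B$, the ring $R$ is commutative and associative, $J$ is an $R$-module, and $\pi$ is a quadratic form with linearisation $\psi$.
\end{proposition}
\begin{proof}
The involution is trivial, so $R$ is commutative. Thus $(a,b,c)+(b,c,a)+(c,a,b)=0$, which means $3(a,b,c)=0$ because the associator is alternating. Also $2(a,b,c)=0$, because $2c=c+\bar c$ lies in the nucleus. Hence $R$ is associative. The group $J$ is abelian by Lemma~\ref{lem:odd}(a), and $\tau=0$. The rest follows from Lemma~\ref{lem:rank2}(c) and Proposition~\ref{prop:ring}.
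\end{proof}

\begin{proposition}\label{prop:BC}
In type $BC$, the group $J$ is a Jordan module and \textup{(C4)} holds.
\end{proposition}
\begin{proof}
Expand both sides of $(u_0\cdot a)\cdot(b+c)=u_0\cdot(ab+ac)$ by Lemma~\ref{lem:rank2}(c). We have $\rho(u_0,ac)=\bar c\bar a$ and $\rho(u_0\cdot a,c)=(\bar c\bar a)a$. With $x=\bar c$ we obtain
\[ \tau((x\bar a)a,b)=\tau(x\bar a,ab). \]
Replace $a$ by $a+1$ and subtract. What remains is $\tau(xa,b)=\tau(x,ab)$. Hence $\tau(a,b)=T(ab)$ and $T((xa)b)=T(x(ab))$. This proves (C4) and (J2). In particular,
\begin{equation}\label{eq:T}
u_0\cdot(a+1)=u_0\cdot a+u_0+T(a).
\end{equation}
We draw three conclusions from this equation.
\begin{itemize}
\item Compare it with $u_0\cdot(1+a)=u_0+u_0\cdot a+T(\bar a)$. As $u_0$ is central, $T(\bar a)=T(a)$.
\item Apply $\cdot\,b$ to it and expand $u_0\cdot(ab+b)$ by (J2). This gives $T(a)\cdot b=T(\bar bab)$.
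\item Apply $\pi$ to it. As $u_0$ and $T(a)$ lie in $Z$, we get $(\bar a+1)(a+1)=\bar aa+1+\pi(T(a))$. So $\pi(T(a))=a+\bar a$.
\end{itemize}
The last two identities in (J6) come from $u\cdot2=u+u+T(\pi(u))$. Applying $\pi$ gives
\[ 4\pi(u)=2\pi(u)+\psi(u,u)+\pi(u)+\ol{\pi(u)}. \]
Expanding $(u+v)\cdot2=u\cdot2+v\cdot2$ and using that $T$ has central values gives
\[ u+v+u+v+T(\psi(u,v))=u+u+v+v. \]
The remaining axioms hold by Lemma~\ref{lem:rank2}(a), Proposition~\ref{prop:ring} and the properties of $Z$.
\end{proof}

\begin{lemma}\label{lem:weylform}
We have $w_i=\theta_{-\delta_i}(-1)\,\theta_{\delta_i}(1)\,\theta_{-\delta_i}(-1)$ for $i<n$, and
\[ w_n=\theta_{-e_n}(u_0\cdot(-\lambda))\;\theta_{e_n}(u_0)\;\theta_{-e_n}(u_0\cdot(-1)). \]
\end{lemma}
\begin{proof}
The first formula follows from Lemmas~\ref{lem:rank2}(d) and~\ref{lem:odd}(b). For the second, put $p=-v_{-n}$ and $x=t_{pq}(1)$. Let $w=g_1g_2g_3$ be a $\delta_n$-Weyl element with $g_2=t_p(u)$ and $\pi(u)=\nu$ for a sign $\nu$. Write $g_3=t_{\nu v_n}(m)$. By (C2), $x^{g_2}=x\,t_q(-u)\,t_{q^*p}(\nu)$. So $x^w=t_{q^*p}(\nu)=t_{\nu v_n,q}(1)$ by Lemma~\ref{lem:action}. Now (C4) and (C2) give
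\[ x^{g_2}=x^w\,t_q(-u+T(\nu))\,x,\qquad(x^w)^{g_3^{-1}}\in x^w\,t_q(m)\,U_{|p|-|q|}. \]
These two elements are equal by Lemma~\ref{lem:action}. So $m=-u+T(\pi(u))$, which is $u\cdot(-1)$ by (J2). Thus $g_3=t_{v_n}(u\cdot(-\nu))$ by \eqref{eq:neg}. Apply this to $w_n$ with $u=u_0$, and to $w_n^{-1}$ with $u=-u_0$. In the second case $\pi(-u_0)=\psi(u_0,u_0)-1=\lambda$.
\end{proof}

\begin{theorem}[Coordinatisation theorem for $B_n$]\label{thm:B}
Let $G$ be $B_n$-graded with $n\ge3$. Then $G$ is coordinatised with standard signs by a quadratic module $(J,\pi)$ over a commutative associative ring. There is $u_0\in J$ with $\pi(u_0)=1$ such that the given Weyl elements have the form in Lemma~\ref{lem:weylform}.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:ring} and~\ref{prop:B} with Lemma~\ref{lem:weylform}.
\end{proof}

\begin{theorem}[Coordinatisation theorem for $C_n$ and $BC_n$]\label{thm:BC}
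Let $G$ be $BC_n$-graded with $n\ge3$. Then $G$ is coordinatised with standard signs by a Jordan module $J$ over an alternative ring $R$ with nuclear involution. There is $u_0$ as in \textup{(J7)} such that the given Weyl elements have the form in Lemma~\ref{lem:weylform}. If $n\ge4$, then $R$ is associative. If the grading arises from a $C_n$-grading, then $J$ is of type $C$.
\end{theorem}
\begin{proof}
Only the last two claims remain. The first follows from (C1) and Lemma~\ref{lem:comm}(b) for $\delta_1,\delta_2,\delta_3$. The second follows from (C3), since $U_{2e_1}$ and $U_{2e_2}$ commute.
\end{proof}

\begin{note}\label{note:corr}
The theorem in \cite[Section~9.10]{Wie} has $u_0\cdot(-1)$ in both outer factors of $w_n$. The proof of Lemma~\ref{lem:weylform} shows that the first factor is forced to be $\theta_{-e_n}(u_0)$, in agreement with the unitary example in \cite[Section~9.3]{Wie}. The two formulas coincide if $u_0\cdot(-1)=u_0$, but this cannot always be arranged. For instance, the semidirect product of $\mathrm{Sp}_{2n}(\mathbb R)$ with the Heisenberg group is $C_n$-graded, each long root group being enlarged by a line. A Weyl element whose middle term has a non-zero component on this line differs from an element of $\mathrm{Sp}_{2n}(\mathbb R)$ by a non-trivial central element. It has no factorisation with equal outer factors.
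\end{note}

For the next section we record some of the relations in a form without symbols.

\begin{lemma}\label{lem:three}
Let $n=3$, and put $X=\theta_{e_2-e_3}$ and $Y=\theta_{e_3}$. Then
\begin{align*}
[X(a)^{w_1w_2},X(b)]&=X(-ab)^{w_1}, & [Y(u),X(a)]&=Y(u\cdot\bar a)^{w_2}\,X(-a\pi(u))^{w_3},\\
[Y(u)^{w_2},Y(v)]&=X(-\psi(u,v))^{w_3}, & X(a)^{w_3w_2}&=X(\lambda\bar a)^{w_3}.
\end{align*}
\end{lemma}
\begin{proof}
We have $X(a)^{w_1}=t_{v_1v_3}(-a)$ and $X(a)^{w_1w_2}=t_{v_1v_2}(a)$. With $p=-v_{-3}$ and $q=-v_{-2}$ we also have
\[ X(a)=t_{pq}(-\bar a),\quad Y(u)^{w_2}=t_q(u\cdot(-1)),\quad X(a)^{w_3}=t_{q^*p}(-a),\quad X(a)^{w_3w_2}=t_{p^*q}(a). \]
The four claims are now (C1), (C2), (C3) and \eqref{eq:sym}.
\end{proof}

\section{Root Gradings of Type $F$}\label{sec:F}

The system $F_4$ contains $B_3$ and $C_3$, which overlap in $B_2$. We compare the two descriptions of one commutator in this overlap.

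\begin{notation}
Let $\Phi=F_4$, with consecutive simple roots $f_1,f_2,f_3,f_4$ of which $f_1,f_2$ are long. We write $w_i$ for $w_{f_i}$. The group $A=\gen\iota\times\gen\sigma$ is a Klein four-group.
\end{notation}

\begin{definition}[Conic algebra]
Let $k$ be a commutative associative ring. A $k$-algebra $C$ with a quadratic form $N\colon C\to k$ is \emph{conic} if $N(1)=1$ and $c^2-N(c,1)c+N(c)1=0$ for all $c\in C$. Here $N(\cdot,\cdot)$ is the linearisation of $N$. The \emph{conjugation} of $C$ is $c\mapsto N(c,1)1-c$. The algebra is \emph{multiplicative} if $N(cd)=N(c)N(d)$ for all $c,d\in C$.
\end{definition}

\begin{definition}[Standard sign table]
A \emph{sign table} is a map $\eta\colon\Phi\times\Delta\to A$, with values in $\gen\iota$ on long roots, such that the rule $(\alpha,a)\delta=(s_\delta\alpha,a\,\eta(\alpha,\delta))$ makes $\{\text{long roots}\}\times\gen\iota$ and $\{\text{short roots}\}\times A$ into frame systems. It is \emph{standard} if
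\begin{gather*}
\eta(f_2,f_1)=\eta(f_1+f_2,f_2)=\eta(f_3,f_2)=1,\\
\eta(f_2,f_3)=\eta(f_3,f_4)=\eta(f_3+f_4,f_3)=\iota,\qquad\eta(f_2+f_3,f_3)=\iota\sigma.
\end{gather*}
\end{definition}

\begin{remark}
Standard sign tables exist. Over the long roots, take the frames of Example~\ref{ex:chev}. Over the short roots take the pairs $(x_\beta(\pm1),\pm1)$, and let exactly the short simple roots change the second entry. Each relator in \eqref{eq:rel} has an even number of short letters, so (F1) and (F2) hold. The dominant short root is $\omega=f_1+2f_2+3f_3+2f_4$, with $\Delta_\omega=\{f_1,f_2,f_3\}$, so (F3) holds with $\delta_0=f_3$. Any choice of one frame over each root now defines a sign table. The first six conditions prescribe the frames over six roots in terms of those over $f_2$ and $f_3$, and the seventh defines $\sigma$.

The parity maps in \cite[Section~10.4]{Wie} also form a standard sign table. By definition they record the action of Weyl elements in an $F_4$-graded group, in which $A$ acts faithfully on the short root groups and $\iota$ acts by inversion. So (F1) and (F2) hold by Section~\ref{sec:weyl}. Condition (F3) and the seven values are visible in the table printed there.
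\end{remark}

\begin{theorem}[Coordinatisation theorem for $F_4$]\label{thm:F}
Let $G$ be $F_4$-graded and let $\eta$ be any standard sign table. Then there are a commutative associative ring $k$, a multiplicative conic alternative $k$-algebra $(C,N)$, and isomorphisms $\theta_\alpha$ onto $U_\alpha$, from $k$ for long $\alpha$ and from $C$ for short $\alpha$, with the following properties. If $\iota$ acts by negation and $\sigma$ by conjugation, then
\[ \theta_\alpha(m)^{w_\delta}=\theta_{s_\delta\alpha}(\eta(\alpha,\delta)m) \]
for all $\alpha\in\Phi$, $\delta\in\Delta$ and all $m$. For all $r,s\in k$ and $c,d\in C$ we have
\begin{align*}
[\theta_{f_1}(r),\theta_{f_2}(s)]&=\theta_{f_1+f_2}(-rs), & [\theta_{f_2}(s),\theta_{f_3}(c)]&=\theta_{f_2+f_3}(-cs)\,\theta_{f_2+2f_3}(-sN(c)),\\
[\theta_{f_4}(c),\theta_{f_3}(d)]&=\theta_{f_3+f_4}(cd), & [\theta_{f_2+f_3}(c),\theta_{f_3}(d)]&=\theta_{f_2+2f_3}(N(c,d)).
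\end{align*}
\end{theorem}
\begin{proof}
The root groups of a parabolic subsystem generate a group graded by that subsystem. Theorem~\ref{thm:B} for $(f_1,f_2,f_3)$ makes $U_{f_2}$ into a commutative associative ring $k$. It makes $U_{f_3}$ into a $k$-module $C$, with scalar multiplication $cs$ and a quadratic form $N$. Theorem~\ref{thm:BC} for $(f_4,f_3,f_2)$ makes the same group $C$ into an alternative ring with nuclear involution. It makes $k$ into a Jordan module of type $C$ over this ring, with operations $s\cdot c$ and $\pi$. Write $x\colon k\to U_{f_2}$ and $y\colon C\to U_{f_3}$ for the identifications. In both descriptions $b_{f_2}=x(1)$ and $b_{f_3}=y(1)$, so $N(1)=1$ and $\pi(1)=1$.

The second formula of Lemma~\ref{lem:three}, applied to each of the two subsystems, gives
\[ y(-cs)^{w_2}\,x(sN(c))^{w_3}=[x(s),y(c)]=y(-c\pi(s))^{w_2}\,x(s\cdot\bar c)^{w_3}. \]
Hence $cs=c\pi(s)$ and $sN(c)=s\cdot\bar c$. The first equation shows that $\pi$ is a ring homomorphism from $k$ to the nucleus of $C$. Applying $\pi$ to the second gives $\pi(s)\pi(N(c))=c\pi(s)\bar c$. Thus
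\[ \pi(N(c))=c\bar c,\qquad\pi(s)c\bar c=c\pi(s)\bar c. \]
Replacing $c$ by $c+1$ and subtracting, we obtain $\pi(N(c,1))=c+\bar c$ and $\pi(s)c=c\pi(s)$. So $C$ is a conic $k$-algebra, and its conjugation is $c\mapsto\bar c$. It is multiplicative because
\[ N(cd)=1\cdot(\bar d\bar c)=(1\cdot\bar d)\cdot\bar c=N(d)N(c). \]

Now apply Theorem~\ref{thm:param} to the two frame systems of $\eta$, and put $\theta_\alpha=t_{(\alpha,1)}$. We identify the two parametrising groups with $k$ and $C$ so that $\theta_{f_2}=x$ and $\theta_{f_3}=y$. The first six standard values of $\eta$ say that
\begin{align*}
\theta_{f_1+f_2}(s)&=x(s)^{w_1}, & \theta_{f_1}(s)&=x(s)^{w_1w_2}, & \theta_{f_2+2f_3}(s)&=x(-s)^{w_3},\\
\theta_{f_3+f_4}(c)&=y(-c)^{w_4}, & \theta_{f_4}(c)&=y(c)^{w_4w_3}, & \theta_{f_2+f_3}(c)&=y(c)^{w_2}.
\end{align*}
So the four commutator relations are the first three formulas of Lemma~\ref{lem:three} for $B_3$ and its first formula for $C_3$. Its last formula for $C_3$ reads $\theta_{f_2+f_3}(c)^{w_3}=\theta_{f_2+f_3}(-\bar c)$. As $\eta(f_2+f_3,f_3)=\iota\sigma$, this shows that $\sigma$ acts by conjugation.
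\end{proof}

\end{document}
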